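\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Newtonian gas in the whole space]{Collision rate, freeze-out and scattering for a Newtonian gas in the whole space: from the rarefied to the dense regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Boltzmann equation in $\R^3$, the competition between dispersion and collisions is measured by the factor $\langle t\rangle^{-3-\gamma}$. We prove that this factor, with $\gamma=1$, already governs Newton's equations for $N$ hard spheres of diameter $\eps$, for all times and at any density. The only hypothesis is a bound on the entropy per particle relative to a Traveling Maxwellian. We show in dimension $d\ge2$ that: (i) in a time interval $J$, almost no particle collides if $N\eps^{d-1}\int_J(1+t)^{-d-1}dt$ is small, and almost every particle collides if it is large; (ii) a typical particle has its last collision at a time of exact order $(N\eps^{d-1})^{1/d}$; (iii) at positive volume fraction the gas stays away from the Traveling Maxwellian selected by its initial moments. In particular, $N$ unit balls released from a box in $\R^3$ at a fixed density undergo $N^{4/3}$ effective collisions and freeze out at time $N^{4/9}$, up to constants. The proofs combine a Strichartz-type scaling of the particle system with a counting argument for independent sets.
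\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns a finite amount of gas released into vacuum, described by Newton's laws. The gas consists of $N$ balls of diameter $\eps$ in $\R^d$, $d\ge2$. Their centers $x_i$ and velocities $v_i$ satisfy
\begin{equation}\label{HS}
\dot x_i=v_i,\qquad \dot v_i=0\qquad\text{as long as } |x_i-x_j|>\eps \text{ for all } j\ne i,
\end{equation}
and they collide elastically. The kinetic counterpart of \eqref{HS} is the Boltzmann equation
\begin{equation}\label{B}
\partial_tF+v\cdot\nabla_xF=\mathsf Q(F,F),
\end{equation}
whose collision kernel is homogeneous of degree $\gamma$ in the relative velocity; $\gamma=1$ for hard spheres. Equation \eqref{B} motivates our questions. It is not used in the proofs, and in most of the regimes considered here it has not been derived from \eqref{HS}.

\subsection{Basic assumptions on the dynamics}
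We write $Z=(x_i,v_i)_{i\le N}$ and $\mathcal D_N=\{Z:|x_i-x_j|>\eps \text{ for } i\neq j\}$.
\begin{itemize}
\item[$\mathbf{(A1)}$] When $i$ and $j$ collide, put $\omega=(x_i-x_j)/\eps$ and $g=-(v_i-v_j)\cdot\omega>0$, computed with the incoming velocities. The outgoing velocities are
\[
v_i'=v_i+g\omega,\qquad v_j'=v_j-g\omega .
\]
We call $g$ the {\it impulse} of the collision.
\item[$\mathbf{(A2)}$] We assume $0<\eps\le1$ and $N\ge2$. No scaling relation between $N$ and $\eps$ is imposed.
\end{itemize}
By Alexander's theorem \cite{A}, for almost every $Z\in\mathcal D_N$ the motion $Z(t)$ exists for all times. It has finitely many collisions on bounded intervals, and these are binary, non-tangential and occur at distinct times. The flow preserves Lebesgue measure. The exceptional null set is discarded throughout.

Two parameters describe the regime:
\[
\alpha:=N\eps^{d-1},\qquad \phi:=N\eps^d .
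\]
The first is the inverse Knudsen number and the second measures the volume fraction. The Boltzmann--Grad scaling is $\alpha\sim1$. The dense, or hydrodynamic, scaling is $\phi\sim1$, so that $\alpha\sim N^{1/d}$.

\subsection{Traveling Maxwellians, relative entropy and $H$-theorem}
A {\it Traveling Maxwellian} is a positive function of finite mass for which both sides of \eqref{B} vanish. Every such function is a Gaussian in the variables $(x-tv,v)$; see \cite{BGGL,HL}. Our reference is
\[
\M(t,x,v)=(2\pi)^{-d}e^{-\frac12(|x-tv|^2+|v|^2)} .
\]
The initial configuration is random, with a probability density $F_N$ on $\mathcal D_N$. Let $F_N(t)$ be the density of $Z(t)$, and let $\E$ and $\mathbb P$ denote expectation and probability.

\begin{definition}
The relative entropy of the gas is
\[
\HH_N(t):=\int F_N(t)\log\frac{F_N(t)}{\M(t)^{\otimes N}}\,dZ\ \ge0 .
\]
For $h\ge0$ we consider the two conditions
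\[
\mathbf{(H)}\quad \HH_N(0)\le hN,\qquad\qquad \mathbf{(H')}\quad F_N\le e^{hN}\M(0)^{\otimes N}.
\]
\end{definition}

Clearly $\mathbf{(H')}$ implies $\mathbf{(H)}$. Neither condition requires independence, regularity or closeness to equilibrium. Let $\G$ be the measure on $\mathcal D_N$ with density $\M(0)^{\otimes N}$. The following facts are classical \cite{V,I,IP}.

\begin{proposition}\label{pH}
Let $t_k,g_k$ be the times and impulses of the collisions.

$(a)$ For $\tau\ge0$, the quantity $I_\tau(t):=\frac12\sum_i|x_i-(t+\tau)v_i|^2$ satisfies
\begin{equation}\label{vir}
I_\tau(t)+\eps\sum_{0<t_k\le t}(t_k+\tau)g_k=I_\tau(0).
\end{equation}

$(b)$ Under $\mathbf{(H)}$,
\begin{equation}\label{Hth}
\HH_N(t)+\eps\,\E\sum_{0<t_k\le t}t_kg_k=\HH_N(0).
\end{equation}

$(c)$ For every Borel function $\Psi\ge0$ and every $t\ge0$,
\begin{equation}\label{dom}
\int\Psi(Z(t))\,d\G\le\int_{\mathcal D_N}\Psi\;\M(t)^{\otimes N}dZ .
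\end{equation}
\end{proposition}

\begin{proof}
$I_\tau$ is constant along free motion. A collision preserves $\sum|x_i|^2$ and $\sum|v_i|^2$ and increases $\sum x_i\cdot v_i$ by $\eps g$. This gives $(a)$. By conservation of energy,
\[
\M(t)^{\otimes N}(Z(t))=e^{I_0(0)-I_0(t)}\M(0)^{\otimes N}(Z(0)).
\]
Since the flow preserves Lebesgue measure, $(b)$ and $(c)$ follow.
\end{proof}

\subsection{Problem, difficulty and strategy}

\subsubsection{Main problems and short review}
He and Li \cite{HL} applied a Strichartz-type scaling to \eqref{B} in $\R^3$. It confines the gas and places the factor $\langle t\rangle^{-3-\gamma}$ in front of $\mathsf Q$. Collisions eventually stop when this factor is integrable. They asked whether Traveling Maxwellians are stable, how solutions scatter, and whether the gas converges to the Traveling Maxwellian with the same conserved quantities. We ask the corresponding questions for the particles.
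\smallskip

(Q1). How often does a typical particle collide at time $t$? When does it stop colliding and reach its scattering state, in terms of $N$ and $\eps$?
\smallskip

(Q2). Does the gas converge to the Traveling Maxwellian selected by its initial moments?
\smallskip

\noindent$\bullet$ {\it Kinetic equations.} Bardos, Gamba, Golse and Levermore \cite{BGGL} treated cutoff kernels near Traveling Maxwellians of small mass. Luk \cite{Luk} treated the Landau equation near vacuum. He and Li \cite{HL} proved stability and scattering for non-cutoff kernels with $-2<\gamma<0$, and non-convergence for a class of Gevrey data. For very soft potentials, see Chaturvedi and Luk \cite{CL} and X.~Li \cite{Li}, from whom we borrow the term {\it collision clock}.

\noindent$\bullet$ {\it Bounds valid for every configuration.} The number of collisions is finite \cite{V,I} and is bounded in terms of $N$ \cite{BFK}, but it can be exponentially large \cite{BI}. Virial estimates bound weighted numbers of collisions \cite{I,D}. Serre \cite{S} proved that only $O(N^2)$ collisions change a velocity by a fixed fraction of the mean speed. No lower bound can hold for every configuration, since some have no collision at all.

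\noindent$\bullet$ {\it Random configurations.} Lanford \cite{La} derived \eqref{B} for short times, and Illner and Pulvirenti \cite{IP} for all times when $\alpha$ is small. Deng, Hani and Ma \cite{DHM} reached the whole regular lifespan of the solution, for independent data and for $\alpha$ at most a power of $\log|\log\eps|$; see \cite{DJW,O} for short-range potentials. Collision clusters and large deviations are studied for short times in \cite{BGSS1,BGSS2}, and backward clusters at equilibrium in \cite{PS}. In the dense scaling, the known derivation of the Euler equations \cite{OVY} requires noise. For point particles on a line, (Q1) is exactly solvable \cite{SBM}.

To our knowledge, neither the collision rate nor the freeze-out time of a non-equilibrium Newtonian gas in dimension $d\ge2$ has been determined when $\alpha$ is a power of $N$.

\subsubsection{Difficulties and strategies}
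In a dense gas each particle is expected to collide about $N^{1/d}$ times. No form of molecular chaos is known to survive so many collisions. What does survive is the domination \eqref{dom}, and it controls an event only if the $\G$-measure of that event is much smaller than $e^{-hN}$. We therefore need large deviation bounds whose cost per particle can be made arbitrarily large.
\smallskip

\underline{\it Step 1: Collisions cannot be avoided.} The particles that do not collide during an interval move on straight lines, whatever the others do. They form an independent set in the graph which joins two lines when they come closer than $\eps$. We show that every set of lines of appreciable measure contains many edges. An argument of the type introduced by Kleitman and Winston \cite{KW} then shows that a large independent set has a cost per particle that diverges with the mean degree.

\underline{\it Step 2: Collisions cannot be too many, or too weak.} We follow the collisions that join two clusters, as in \cite{BGSS1}, and integrate over the relative position of the two clusters. We do this with a Galilean transformation that acts as a translation on the scaled system below. The resulting estimate holds on unbounded intervals, at any density, and records the impulses.

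\underline{\it Step 3: Transfer.} The entropy inequality, used as in \cite{OVY}, transfers these bounds to every law satisfying $\mathbf{(H)}$.

\subsubsection{Strichartz-scaled particle system}
We use a variant of the scaling of \cite{HL}, with $1+t$ in place of $\langle t\rangle$. To a state $(x,v)$ at time $t\ge0$ we attach
\[
y=x-tv,\qquad u=\frac{v+y}{\sqrt2},\qquad w=\frac{v-y}{\sqrt2},\qquad X=\frac{\sqrt2\,x}{1+t}=u+\frac{t-1}{t+1}\,w .
\]
Four properties will be used.

\underline{(1).} The map $(x,v)\mapsto(u,w)$ preserves volume, and $\M(t)=\mu(u)\mu(w)$. Here $\mu\le1$ is the standard Gaussian density on $\R^d$.

\underline{(2).} The scaled particles satisfy
\begin{equation}\label{sc}
\dot X_i=\frac{2w_i}{(1+t)^2},
\end{equation}
and they touch when $|X_i-X_j|=r(t):=\sqrt2\,\eps/(1+t)$.

\underline{(3).} For $a\in\R^d$, the Galilean transformation $x\mapsto x+(1+t)a/\sqrt2$, $v\mapsto v+a/\sqrt2$ maps motions to motions. It adds $a$ to $u$ and to $X$ and leaves $w$ unchanged. We call it the {\it shift by $a$}.

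\underline{(4).} For an isolated group of particles, $\sum|w_i|^2=I_1$ is nonincreasing, by \eqref{vir}.

\subsection{Notations and main results}

\subsubsection{Notations}
Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d$.

\noindent$\bullet$ $J=(t_1,t_2]$ is an interval with $0\le t_1<t_2\le\infty$. Its {\it collision clock} is
\begin{equation}\label{clock}
\kappa(J):=N\eps^{d-1}\int_J\frac{dt}{(1+t)^{d+1}} .
\end{equation}
For $d=3$ the integrand is, up to constants, the factor $\langle t\rangle^{-3-\gamma}$ with $\gamma=1$.

\noindent$\bullet$ The {\it scattering datum} of particle $i$ is $\zeta_i(t)=(x_i-tv_i,v_i)$. It changes only at collisions of $i$. The {\it strength} of a collision at time $t$ is $(1+t)g$. It is comparable to the size of the jump of $\zeta_i$.

\noindent$\bullet$ $K(J)$ is the number of particles that collide during $J$, and $S(J)=N-K(J)$. The number of particles whose first collision in $J$ has strength at most $\theta$ is $K_\theta(J)$.

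\noindent$\bullet$ $\tau_i$ is the time of the last collision of particle $i$, with $\tau_i=0$ if there is none.

\noindent$\bullet$ $f^N(t)$ is the average of the $N$ one-particle marginals of $F_N(t)$.

\subsubsection{Main results}
The first theorem says that $\kappa$ is the right clock at every time and every density.

\begin{theorem}[Collision clock]\label{T1}
Assume $\mathbf{(H)}$. Let $J$ be any interval and $\kappa=\kappa(J)$.

\underline{(i).(Few collisions)} If $\kappa<1$, then
\[
\frac{\E K(J)}{N}\le \frac{C(1+h)}{\log(1/\kappa)} .
\]

\underline{(ii).(Collisions cannot be avoided)} If $\kappa>1$, then
\[
\frac{\E S(J)}{N}\le \frac{C(1+h)}{\log\kappa} .
\]

\underline{(iii).(Collisions are not grazing)} For $0<\theta<1$,
\[
\frac{\E K_\theta(J)}{N}\le \frac{C\big(1+h+\log(1+\kappa)\big)}{\log(1/\theta)} .
\]
Under $\mathbf{(H')}$, each of these bounds holds without the expectation, with probability at least $1-e^{-N}$.
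\end{theorem}

The second theorem answers (Q1), and answers (Q2) at positive volume fraction.

\begin{theorem}[Free expansion]\label{T2}
Assume $\mathbf{(H)}$ and $\alpha\ge1$, and put $T_*=\alpha^{1/d}$. There are positive constants $\theta_0,c_0,\alpha_0$, depending only on $d$ and $h$, such that the following holds.

\underline{(i).(Freeze-out time)} For every $L\ge2$,
\begin{equation}\label{fr}
\frac1N\,\E\,\#\Big\{i:\ \frac{1+\tau_i}{T_*}\notin\Big[\frac1L,L\Big]\Big\}\le\frac{C(1+h)}{\log L}.
\end{equation}

\underline{(ii).(Number of collisions)} Call a collision {\rm effective} if its strength exceeds $\theta_0$, and let $\mathcal N$ be the total number of effective collisions. If $\alpha\ge\alpha_0$, then
\begin{equation}\label{nb}
c_0\,N\alpha\le\E\,\mathcal N\le\frac{N\alpha}{c_0\,\phi}.
\end{equation}

\underline{(iii).(No convergence to the Traveling Maxwellian)} Let $\M_*$ be any Traveling Maxwellian of unit mass with $\int|x|^2\M_*(0)=\int|x|^2f^N(0)$. If $\alpha\ge\alpha_0$, then for all $t\ge2$,
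\begin{equation}\label{nc}
\HH_N(t)\le\HH_N(0)-c_0\,\phi N,\qquad \|f^N(t)-\M_*(t)\|_{L^1_{x,v}}\ge c_0\,\phi^2 .
\end{equation}
Under $\mathbf{(H')}$, \eqref{fr} and \eqref{nb} hold without the expectation, each with probability at least $1-(2N+1)e^{-N}$.
\end{theorem}

The freeze-out law does not depend on the hard core. Consider Newton's equations with unit masses and potential energy $U=\sum_{i<j}\Phi(|x_i-x_j|/\eps)$, where
\begin{equation}\label{pot}
\Phi\in C^2(0,\infty),\qquad \Phi>0\text{ on }(0,1),\qquad \Phi=0\text{ on }[1,\infty),\qquad r^2\Phi(r)\text{ is nonincreasing}.
\end{equation}
This includes the inverse power laws $r^{-1/s}$ with $0<s\le1/2$, multiplied by a smooth nonincreasing cutoff. A particle is now said to collide whenever it is at distance less than $\eps$ from another one, and $\tau_i$ is the supremum of such times.

\begin{theorem}[Repulsive potentials]\label{T3}
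Assume \eqref{pot} and $\HH_N(0)+\E U\le hN$. Then Theorem \ref{T1}(ii) holds, and Theorem \ref{T1}(i) holds with $\kappa$ replaced by $\bar\kappa:=\kappa+\phi(1+t_1)^{-d}$. If $\alpha\ge1$, then \eqref{fr} holds.
\end{theorem}

\subsubsection{Comments on the theorems}\

\underline{(1).} {\it Comment on the expansion of a dense gas.} Place $N$ balls of unit diameter in thermal equilibrium in a cube of side $\ell\sim N^{1/d}$, at any fixed density below close packing, and remove the walls. Measure length and time in units of $\ell$, so that $\eps=1/\ell$. Then $\phi\sim1$, and $\mathbf{(H')}$ holds with $h$ independent of $N$ by Lemma \ref{ex}. In the original units, Theorem \ref{T2} gives
\[
\text{freeze-out time}\ \sim\ N^{\frac{d+1}{d^2}},\qquad\qquad \text{number of effective collisions}\ \sim\ N^{1+\frac1d},
\]
with probability exponentially close to one. The first statement concerns all but an arbitrarily small fraction of the particles. For $d=3$ the exponents are $4/9$ and $4/3$.

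\underline{(2).} {\it Comment on the mean free time.} Apply Theorem \ref{T1} to intervals that start at a given time $t$, with $1+t\ll T_*$. A typical particle then waits a time of exact order $(1+t)^{d+1}/\alpha$ for its next collision. This is the prediction of \eqref{B}, obtained here without molecular chaos. Up to time $T_*$ the scattering data keep making jumps of order one, and after that time they are frozen.

\underline{(3).} {\it Comment on the sharpness.} Some hypothesis like $\mathbf{(H)}$ is necessary, and the logarithm in Theorem \ref{T1}(ii) cannot be improved in this class; see Lemma \ref{ex}(c). When $h$ is small the tails are polynomial; see Remark \ref{poly}.

\underline{(4).} {\it Comment on the stability.} By \eqref{Hth}, subadditivity of entropy and Pinsker's inequality, $\|f^N(t)-\M(t)\|_{L^1}\le\sqrt{2h}$ for all $t\ge0$ and all $\alpha$. One can have $h\le C\phi$, by Lemma \ref{ex}(a). This stability follows directly from the classical Proposition \ref{pH}. The new point in \eqref{nc} is that the dissipation in \eqref{Hth} is strictly positive and extensive for every law satisfying $\mathbf{(H)}$.

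\underline{(5).} {\it Comment on what is not proved.} We do not prove local equilibrium, and we derive neither the Boltzmann nor the Euler equations. The two bounds in \eqref{nb} match only when $\phi\sim1$, and \eqref{nc} degenerates as $\phi\to0$. In particular, we do not settle the convergence question of \cite{HL} for the non-cutoff Boltzmann equation itself. Inverse power laws of infinite range are not covered.

\section{Proof of Theorem \ref{T1}: too many collisions and weak collisions}\label{S2}

In this section we prove parts (i) and (iii). Fix $J=(t_1,t_2]$, $\theta>0$ and $p,q>0$. To a collision with time $t$ and impulse $g$ we give the weight
\[
\chi=p\ \text{ if }(1+t)g>\theta,\qquad\qquad \chi=q\ \text{ if }(1+t)g\le\theta .
\]
We put $c_d=2^{(d+1)/2}|\mathbb S^{d-1}|$.

\subsection{Contacts between two groups}
Let two disjoint groups of particles evolve from time $t_1$, each as an isolated system that ignores the other. Take $i$ in the first group and $j$ in the second, and put $\xi=X_i-X_j$. This function is locally Lipschitz and piecewise smooth.

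Now shift the first group by $a$. Let $\mathcal T(a)$ be the set of $t>t_1$ at which $\xi$ is differentiable, $|x_i-x_j|=\eps$, and $g=-(v_i-v_j)\cdot(x_i-x_j)/\eps>0$. Each such contact has a weight $\chi$.

\begin{lemma}\label{contact}
For every Borel function $\psi\ge0$,
\[
\int_{\R^d}\sum_{t\in\mathcal T(a)}\chi\,\psi(t)\,da\le c_d\,\eps^{d-1}\int_{t_1}^\infty\big(p|w_i(t)-w_j(t)|+q\theta\big)\frac{\psi(t)\,dt}{(1+t)^{d+1}} .
\]
\end{lemma}

\begin{proof}
A contact at time $t$ with normal $\omega\in\mathbb S^{d-1}$ means that $a=r(t)\omega-\xi(t)$. The map $(t,\omega)\mapsto a$ has Jacobian $r^{d-1}|\dot r-\dot\xi\cdot\omega|$. Differentiating
\[
|x_i-x_j|-\eps=\frac{1+t}{\sqrt2}\big(|\xi+a|-r\big)
\]
at the contact gives $g=\frac{1+t}{\sqrt2}(\dot r-\dot\xi\cdot\omega)$. By the area formula, the left side of the lemma equals
\[
\int_{t_1}^\infty\int_{\mathbb S^{d-1}}r^{d-1}(\dot r-\dot\xi\cdot\omega)_+\,\chi\,\psi(t)\,d\omega\,dt .
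\]
Since $\dot r<0$, \eqref{sc} gives $(\dot r-\dot\xi\cdot\omega)_+\le2|w_i-w_j|(1+t)^{-2}$. If $(1+t)g\le\theta$, the same quantity is at most $\sqrt2\,\theta(1+t)^{-2}$. It remains to insert $r=\sqrt2\eps/(1+t)$.
\end{proof}

\subsection{Exponential moments of the mergers}
For $t\in J$, join two particles if they have collided during $(t_1,t]$. The connected components are the {\it clusters} at time $t$. A {\it merger} is a collision between two different clusters. Let $m\le N$ be the number of mergers in $J$, and $m_\theta$ the number of those with strength at most $\theta$.

The first collision of a particle in $J$ is always a merger, and a merger involves two particles. Hence
\begin{equation}\label{Km}
K(J)\le2m,\qquad K_\theta(J)\le2m_\theta .
\end{equation}

\begin{proposition}\label{merge}
If $c_d\kappa p\le\frac12$, where $\kappa=\kappa(J)$, then
\[
\int p^{\,m-m_\theta}q^{\,m_\theta}\,d\G\le\exp\Big(c_d\,\kappa N\big((d+1)p+q\theta\big)\Big).
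\]
\end{proposition}

\begin{proof}
The integrand is a function of $Z(t_1)$. By \eqref{dom}, it is enough to integrate it over $\mathcal D_N$ against $\prod_i\mu(u_i)\mu(w_i)$, where $u_i,w_i$ are the coordinates at time $t_1$. Fix $W=(w_i)_{i\le N}$, and let $\Sigma_n(W)$ be the integral in $(u_i)_{i\le N}$ over the set $\{m=n\}$. Clearly $\Sigma_0\le1$. We divide the rest of the proof into four steps.
\smallskip

\underline{\it Step 1: Change of variables.} Let $n\ge1$. We split $\{m=n\}$ according to the chronological list $e_1,\dots,e_n$ of merging pairs, where $e_l=(i_l,j_l)$ and $i_l<j_l$. These edges form a forest. Let $\mathcal P_l$ be the partition of $\{1,\dots,N\}$ into the components of $\{e_1,\dots,e_l\}$.

Choose one root in each block of $\mathcal P_n$. As new variables, take the $u_i$ of the roots and
\[
a_l=u_{i_l}-u_{j_l},\qquad 1\le l\le n .
\]
This linear change of variables preserves volume. For the particles that are not roots we use $\mu(u_i)\le1$.
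\smallskip

\underline{\it Step 2: Auxiliary motions.} The {\it motion of level $l$} is obtained by letting each block of $\mathcal P_{l-1}$ evolve from time $t_1$ as an isolated system. The initial state of each block is determined, up to a shift, by $W$ and $a_1,\dots,a_{l-1}$.

Therefore the functions $w_i^{(l)}(t)$ and $X_i^{(l)}(t)-u_i$ of this motion depend only on $W$ and on $(e_k,a_k)_{k<l}$. Property (4), applied to each block, gives $\sum_i|w^{(l)}_i(t)|^2\le|W|^2$. Consequently
\begin{equation}\label{sumw}
\sum_{i<j}|w_i^{(l)}(t)-w_j^{(l)}(t)|\le N^{3/2}|W|\qquad(t\ge t_1).
\end{equation}
Moreover $X^{(l)}_{i_l}-X^{(l)}_{j_l}=\xi_l(t)+a_l$, where $\xi_l$ does not depend on $a_l$. Let $\mathcal T_l(a_l)$ be the corresponding set of contact times. If the motion of level $l$ is not defined, we let $\mathcal T_l$ be empty. For a configuration in $\mathcal D_N$ this happens only on a null set.

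Let $s_1<\dots<s_n$ be the times of the true mergers. Before $s_l$ no two blocks of $\mathcal P_{l-1}$ have met. So the true motion coincides with the motion of level $l$ on $[t_1,s_l)$. Hence $s_l\in\mathcal T_l(a_l)$, with the same impulse and thus the same weight $\chi_l$. None of these conditions involves the roots, whose Gaussians integrate to one. We obtain
\[
\Sigma_n(W)\le\sum_{e_1}\int da_1\sum_{\substack{s_1\in\mathcal T_1\\ s_1\le t_2}}\chi_1\ \cdots\ \sum_{e_n}\int da_n\sum_{\substack{s_n\in\mathcal T_n\\ s_{n-1}<s_n\le t_2}}\chi_n ,
\]
where $e_l$ runs over the pairs that join two blocks of $\mathcal P_{l-1}$.
\smallskip

\underline{\it Step 3: Integration.} Put $\Lambda=c_d(p\sqrt N|W|+q\theta N)$ and $s_0=t_1$, and view \eqref{clock} as a measure $d\kappa$. Fix $(e_k,a_k,s_k)_{k<l}$. Lemma \ref{contact} and \eqref{sumw} give, for every $\psi\ge0$,
\[
\sum_{e_l}\int da_l\sum_{\substack{s_l\in\mathcal T_l\\ s_{l-1}<s_l\le t_2}}\chi_l\,\psi(s_l)\le\Lambda\int_{s_{l-1}}^{t_2}\psi\,d\kappa .
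\]
We apply this for $l=n,n-1,\dots,1$. The times are ordered, so $\Sigma_n(W)\le(\Lambda\kappa)^n/n!$. Thus $\sum_n\Sigma_n(W)\le e^{\Lambda\kappa}$.
\smallskip

\underline{\it Step 4: Conclusion.} Let $b=c_d\kappa p\le\frac12$. Since $\sqrt N|W|\le\frac12(N+|W|^2)$,
\[
\int e^{b\sqrt N|W|}\prod_i\mu(w_i)\,dW\le e^{bN/2}(1-b)^{-dN/2}\le e^{(d+1)bN}.
\]
The proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{T1}: results (i) and (iii)}
For (i), take $\theta=1$ and $p=q=(2c_d\kappa)^{-1}$ in Proposition \ref{merge}. Using $m\le N$, $\kappa<1$ and \eqref{Km}, we get
\[
\int\kappa^{-K(J)/2}\,d\G\le\int\kappa^{-m}\,d\G\le(2c_d)^Ne^{(d+2)N/2}.
\]
Lemma \ref{ent} with $\Psi=\frac12K(J)\log(1/\kappa)$ gives (i).

For (iii), take $p=(2c_d(1+\kappa))^{-1}\le1$ and $q=p/\theta$. Then $p^{m-m_\theta}q^{m_\theta}\ge p^N\theta^{-m_\theta}$, and so
\[
\int\theta^{-K_\theta(J)/2}\,d\G\le\big(2c_d(1+\kappa)\big)^Ne^{(d+2)N/2}.
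\]
Lemma \ref{ent} with $\Psi=\frac12K_\theta(J)\log(1/\theta)$ gives (iii).\qed

\section{Proof of Theorem \ref{T1}: collisions cannot be avoided}\label{S3}

Let $\nu$ be the standard Gaussian measure on $\R^{2d}$. We identify $\zeta=(y,v)\in\R^{2d}$ with the line $x(t)=y+tv$. Two lines are {\it in conflict}, written $\zeta\sim\zeta'$, if $|x(t)-x'(t)|<\eps$ for some $t\in J$. Again $\kappa=\kappa(J)$.

\subsection{Every large set of lines contains many conflicts}

\begin{lemma}\label{sat}
For every Borel set $A\subset\R^{2d}$,
\[
\nu^{\otimes2}\{(\zeta,\zeta')\in A\times A:\ \zeta\sim\zeta'\}\ge c\,\frac{\kappa}{N}\,\nu(A)^{d+2}.
\]
\end{lemma}

\begin{proof}
Let $\eta=\nu(A)>0$ and $R=2\sqrt{d/\eta}$. By Chebyshev's inequality, the set $A'=A\cap\{|\zeta|\le R\}$ has $\nu(A')\ge\eta/2$.

Two lines stay within distance $\eps$ for a time at most $2\eps/|v-v'|$. Hence the quantity to be estimated is at least
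\begin{equation}\label{D}
\frac1{2\eps}\int_JD(t)\,dt,\qquad D(t):=\iint_{A'\times A'}|v-v'|\,1_{|x(t)-x'(t)|<\eps}\,d\nu\,d\nu .
\end{equation}

Fix $t$, and tile $\R^d$ by half-open cubes $Q$ of side $\eps/\sqrt d$. Put $m_Q=\nu\{\zeta\in A':x(t)\in Q\}$. On $A'$ we have $|x(t)|\le(1+t)R$. Since $\eps\le1\le R$, the number $n_t$ of cubes with $m_Q>0$ satisfies $n_t\le(C(1+t)R/\eps)^d$.

In the coordinates $(x(t),v)$ the density of $\nu$ is at most one. So, for every $v$ and $\varrho>0$,
\[
\nu\{\zeta':\ x'(t)\in Q,\ |v'-v|\le\varrho\}\le C\eps^d\varrho^d .
\]
The right side is at most $m_Q/2$ when $\varrho=c\,m_Q^{1/d}/\eps$. The pairs with both positions in $Q$ therefore contribute at least $c\,m_Q^{2+1/d}/\eps$ to $D(t)$. By Jensen's inequality,
\[
D(t)\ge\frac c\eps\sum_Qm_Q^{2+\frac1d}\ge\frac c\eps\,\eta^{2+\frac1d}\,n_t^{-1-\frac1d}\ge\frac{c\,\eps^d\,\eta^{2+\frac1d+\frac{d+1}2}}{(1+t)^{d+1}} .
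\]
The exponent of $\eta$ is at most $d+2$, because $d\ge2$. Inserting this in \eqref{D} proves the lemma.
\end{proof}

\subsection{Families of lines without conflict}
Put $\sigma=1/(2d+2)$. Let $P_n$ be the probability that no two of $n$ independent lines with law $\nu$ are in conflict.

\begin{lemma}\label{ind}
For $n\ge1$ we have $P_n\le\big(C\,(N/(n\kappa))^{\sigma}\big)^n$.
\end{lemma}

\begin{proof}
For a Borel set $A$, consider its points of low degree,
\[
A^{\rm low}=\big\{\zeta\in A:\ \nu\{\zeta'\in A:\zeta'\sim\zeta\}<2/n\big\}.
\]
The conflicting pairs in $A^{\rm low}\times A^{\rm low}$ have measure at most $2\nu(A^{\rm low})/n$. Lemma \ref{sat}, applied to $A^{\rm low}$, gives
\begin{equation}\label{low}
\nu(A^{\rm low})\le\eta_0:=\Big(\frac{CN}{n\kappa}\Big)^{1/(d+1)}\qquad\text{for every }A .
\end{equation}
We may assume $\eta_0\le1$, since otherwise the lemma is trivial.

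Reveal the lines $\zeta_1,\dots,\zeta_n$ one at a time, and define
\[
A_1=\R^{2d},\qquad A_{l+1}=\{\zeta\in A_l:\ \zeta\not\sim\zeta_l\}.
\]
If the family has no conflict, then $\zeta_l\in A_l$ for every $l$. Whenever $\zeta_l\in A_l\setminus A_l^{\rm low}$, we have $\nu(A_{l+1})\le\nu(A_l)-2/n$. This can happen for at most $n/2$ indices. So $\zeta_l\in A_l^{\rm low}$ for at least $n/2$ indices.

The set $A_l^{\rm low}$ depends only on $\zeta_1,\dots,\zeta_{l-1}$. By \eqref{low}, the event $\zeta_l\in A_l^{\rm low}$ has conditional probability at most $\eta_0$. A union bound over the set of such indices gives $P_n\le2^n\eta_0^{n/2}$, which is the claim.
\end{proof}

\begin{proposition}\label{spare}
For every $p\ge1$,
\[
\int p^{\,S(J)}\,d\G\le\exp\Big(CN\big(p\,\kappa^{-\sigma}\big)^{1/(1+\sigma)}\Big).
\]
\end{proposition}

\begin{proof}
A particle that does not collide during $J$ follows the line $\zeta_i(t_1)$ throughout $J$. Two such particles stay at distance at least $\eps$, so their lines are not in conflict. Therefore
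\[
p^{S(J)}\le\sum_{I\subset\{1,\dots,N\}}p^{|I|}\,1\{\text{the lines }\zeta_i(t_1),\ i\in I,\text{ have no conflict}\}.
\]
Under $\M(t_1)^{\otimes N}$ the $\zeta_i(t_1)$ are independent with law $\nu$. We use \eqref{dom}, Lemma \ref{ind} and $\binom Nn\le(eN/n)^n$. With $\lambda=N(Cp\kappa^{-\sigma})^{1/(1+\sigma)}$, this gives
\[
\int p^{S(J)}d\G\le\sum_{n=0}^N\binom Nnp^nP_n\le1+\sum_{n\ge1}\Big(\frac \lambda n\Big)^{(1+\sigma)n}\le\Big(\sum_{n\ge0}\frac{\lambda^n}{n!}\Big)^{1+\sigma}=e^{(1+\sigma)\lambda}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T1}: result (ii)}
Take $p=\kappa^\sigma$ in Proposition \ref{spare}. Then $\int\kappa^{\sigma S(J)}d\G\le e^{CN}$. Lemma \ref{ent} with $\Psi=\sigma S(J)\log\kappa$ gives (ii). This completes the proof of Theorem \ref{T1}.\qed

\begin{remark}\label{poly}
Take instead $\theta=1$ and $p=q=e$ in Proposition \ref{merge} when $\kappa$ is small, and $p=e$ in Proposition \ref{spare}. Lemma \ref{ent} then gives, for every $J$,
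\[
\frac{\E K(J)}N\le C(h+\kappa),\qquad\frac{\E S(J)}N\le h+C\kappa^{-1/(2d+3)} .
\]
For the law in Lemma \ref{ex}(a), the expected fraction of particles that collide after time $t$ is thus at most $C(\phi+\alpha(1+t)^{-d})$. For $d=3$, the last term is the rate $t^{-2-\gamma}$ of the collision term in \cite{HL}, with $\gamma=1$.
\end{remark}

\section{Proof of Theorem \ref{T2}}

We split the proof into four steps.
\smallskip

\underline{\it Step 1: The freeze-out time.} For $T\ge0$,
\[
\kappa((T,\infty))=\frac1d\Big(\frac{T_*}{1+T}\Big)^d .
\]
First let $1+T=LT_*$, so that $\kappa\le1/L$. Every particle with $1+\tau_i>LT_*$ collides after time $T$. Theorem \ref{T1}(i) bounds their number.

If $T_*/L\le1$, no particle has $1+\tau_i<T_*/L$. Otherwise let $1+T=T_*/L$, so that $\kappa=L^d/d\ge L$. A particle with $1+\tau_i<T_*/L$ does not collide after time $T$, and Theorem \ref{T1}(ii) bounds their number. This proves \eqref{fr}.
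\smallskip

\underline{\it Step 2: Lower bound on the effective collisions.} Choose $L_0=L_0(d,h)>1$ so that the bound in Theorem \ref{T1}(ii) is at most $1/4$ for $\kappa=L_0$. Then choose $\theta_0=\theta_0(d,h)<1$ so that the bound in Theorem \ref{T1}(iii) is at most $1/4$ for $\kappa=L_0$ and $\theta=\theta_0$.

Let $\mathcal N(J)$ be the number of effective collisions in $J$. Then
\[
\mathcal N(J)\ge\tfrac12\big(N-S(J)-K_{\theta_0}(J)\big).
\]
Hence $\E\mathcal N(J)\ge N/4$ when $\kappa(J)=L_0$. A longer interval contains $\lfloor\kappa(J)/L_0\rfloor$ disjoint intervals of this kind. Therefore
\begin{equation}\label{NJ}
\E\,\mathcal N(J)\ge\frac{N\kappa(J)}{8L_0}\qquad\text{whenever }\kappa(J)\ge L_0 .
\end{equation}
Choose $\alpha_0$ so that $\kappa((1,2])\ge L_0$ for $\alpha\ge\alpha_0$. Taking $J=(0,\infty)$, for which $\kappa=\alpha/d$, gives the lower bound in \eqref{nb}.

Under $\mathbf{(H')}$, the bound $\mathcal N(J)\ge N/4$ fails on each subinterval with probability at most $2e^{-N}$. There are at most $\alpha\le N$ subintervals.
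\smallskip

\underline{\it Step 3: Upper bound on the effective collisions.} Let $Y=\sum_i(|x_i(0)|^2+|v_i(0)|^2)$. Since $\int e^{Y/4}d\G\le2^{dN}$, Lemma \ref{ent} gives
\begin{equation}\label{mom}
\E Y\le4(h+d)N .
\end{equation}
Under $\mathbf{(H')}$ it gives $Y\le4(h+d+1)N$ with probability at least $1-e^{-N}$.

By \eqref{vir} with $\tau=1$, we have $\eps\theta_0\mathcal N\le I_1(0)\le Y$. Since $1/\eps=\alpha/\phi$, the upper bound in \eqref{nb} follows.
\smallskip

\underline{\it Step 4: No convergence.} An effective collision at a time $t_k\ge1$ has $t_kg_k\ge\theta_0/2$. We apply \eqref{NJ} with $J=(1,2]$ and use $\eps\alpha=\phi$. For $t\ge2$ this gives
\[
\eps\,\E\sum_{0<t_k\le t}t_kg_k\ge c_1\phi N,\qquad c_1=c_1(d,h)>0 .
\]
With \eqref{Hth}, this is the first inequality in \eqref{nc}.

Put $b_0=\int|x|^2f^N(0)$, so that $b_0\le4(h+d)$ by \eqref{mom}. By \eqref{vir} with $\tau=0$,
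\[
\int|x-tv|^2f^N(t)\le b_0-2c_1\phi\qquad(t\ge2).
\]
Under $\M_*(t)$, the vector $y=x-tv$ is Gaussian, with $\int|y|^2\M_*(t)=b_0$. Hence $\int|y|^4\M_*(t)\le3b_0^2$.

Let $\psi=\min(|y|^2,R)$ with $R=3b_0^2/(4c_1\phi)$. Since $|y|^2-\psi\le|y|^4/(4R)$, we have $\int\psi\M_*(t)\ge b_0-c_1\phi$. Consequently
\[
R\,\|f^N(t)-\M_*(t)\|_{L^1}\ge\int\psi\,\big(\M_*(t)-f^N(t)\big)\ge c_1\phi .
\]
This is the second inequality in \eqref{nc}, and Theorem \ref{T2} is proved.\qed

\section{Proof of Theorem \ref{T3}}

By \eqref{pot}, $\Phi(r)\to\infty$ as $r\to0$. So the Hamiltonian flow is global and preserves Lebesgue measure. We indicate each change to be made in Sections \ref{S2} and \ref{S3}.
\smallskip

\underline{\it Step 1: Monotonicity.} Put $I_\tau(t)=\frac12\sum_i|x_i-(t+\tau)v_i|^2+(t+\tau)^2U$. A direct computation gives
\[
\dot I_\tau=(t+\tau)\sum_{i<j}\big(2\Phi(r_{ij})+r_{ij}\Phi'(r_{ij})\big)\le0,\qquad r_{ij}=|x_i-x_j|/\eps .
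\]
Let $\G$ now have density $\M(0)^{\otimes N}e^{-U}$. The hypothesis says that the entropy of $F_N$ relative to $\G$ is at most $hN$. So the first assertion of Lemma \ref{ent} applies.

As in Proposition \ref{pH}, the image of $\G$ at time $t$ has density at most
\begin{equation}\label{domU}
\M(t)^{\otimes N}e^{-(1+t^2)U}\le\M(t)^{\otimes N}.
\end{equation}
Section \ref{S3} uses only this domination and the free motion of the particles that do not collide. This proves the analogue of Theorem \ref{T1}(ii).
\smallskip

\underline{\it Step 2: Mergers.} Define the clusters at time $t\ge t_1$ by joining the pairs that have been at distance less than $\eps$ at some time in $[t_1,t]$. Let $N-n_0$ be the number of clusters at time $t_1$, and let $n$ be the number of later mergers in $J$. Then $K(J)\le2m$, where $m=n_0+n\le N$.

With the coordinates taken at time $t_1$, put $\mathcal I=I_1(t_1)=|W|^2+(1+t_1)^2U$. Fix $W$ and an integer $k\ge1$, and restrict to $\{\mathcal I\le kN\}$. We repeat the proof of Proposition \ref{merge} with $q=p$, using only the bound on the Jacobian in terms of $|w_i-w_j|$.

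The list of edges now starts with a spanning forest $e_1,\dots,e_{n_0}$ of the pairs at distance less than $\eps$ at time $t_1$. Its edges may be listed in any of $n_0!$ orders. For such an edge, $a_l$ lies in a ball of radius $r(t_1)$ whose center depends only on $W$. After summing over the edges, these variables contribute at most
\[
\big(c_d\,p\,N\phi(1+t_1)^{-d}\big)^{n_0}/n_0! .
\]

The later mergers are treated as before, and simultaneous ones are listed in any order. Tangential contacts correspond to a null set of $a_l$, by the area formula. We apply Step 1 to each block and use $\Phi\ge0$. This shows that every auxiliary motion satisfies
\[
\sum_i|w_i^{(l)}(t)|^2\le\mathcal I\le kN\qquad(t\ge t_1).
\]
We keep the bound $\sum_i|w_i^{(l)}|^2\le kN$ as a constraint on $(a_1,\dots,a_{l-1})$ when integrating in $a_l$. It replaces $|W|$ by $\sqrt{kN}$ in \eqref{sumw}. So the later mergers contribute at most $(c_d\,p\,\kappa\sqrt k\,N)^n/n!$.

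Take $p=(2c_d\bar\kappa)^{-1}$ and sum over $n_0$ and $n$. We find
\[
\int_{\{\mathcal I\le kN\}}p^{m}\prod_i\mu(u_i)\,du_i\le e^{\sqrt k\,N/2}.
\]

\underline{\it Step 3: Conclusion.} On the set $\{(k-1)N\le\mathcal I\le kN\}$,
\[
e^{-|W|^2/2-(1+t_1^2)U}\le e^{-|W|^2/4}\,e^{-(k-1)N/4}.
\]
By \eqref{domU} and the inequality $\sqrt k/2\le k/8+1/2$,
\[
\int p^m\,d\G\le2^{dN/2}\sum_{k\ge1}e^{-(k-1)N/4+\sqrt kN/2}\le e^{CN}.
\]
As in Section \ref{S2}, this yields Theorem \ref{T1}(i) with $\bar\kappa$ in place of $\kappa$.

Finally, let $J=(T,\infty)$ with $1+T=LT_*$. Then $\bar\kappa=L^{-d}(1/d+\eps)\le1/L$. So Step 1 of the proof of Theorem \ref{T2} applies and gives \eqref{fr}.\qed

\section{Appendix}
We record the entropy inequality and some examples of initial laws for hard spheres.

\subsection{The entropy inequality}

\begin{lemma}\label{ent}
Let $\Psi\ge0$ satisfy $\int e^\Psi d\G\le e^{BN}$. Under $\mathbf{(H)}$, we have $\E\Psi\le(h+B)N$. Under $\mathbf{(H')}$, we have $\mathbb P(\Psi>(h+B+1)N)\le e^{-N}$.
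\end{lemma}

\begin{proof}
Let $G$ be the density of $\G$. Jensen's inequality gives $\E[\Psi-\log(F_N/G)]\le\log\int e^\Psi d\G$, which is the first claim. Under $\mathbf{(H')}$ we have $\E e^\Psi\le e^{(h+B)N}$, and Markov's inequality gives the second.
\end{proof}

\subsection{Examples of initial laws}
Let $\Omega=[-\frac12,\frac12]^d$, and let $|B^d|$ be the volume of the unit ball.

\begin{lemma}\label{ex}
$(a)$ If $|B^d|\phi\le\frac12$, the law $\M(0)^{\otimes N}$ conditioned on $\mathcal D_N$ satisfies $\mathbf{(H')}$ with $h=C\phi$.

$(b)$ Consider the Gibbs law in $\Omega$, that is, $\prod_i1_\Omega(x_i)\mu(v_i)$ conditioned on $\mathcal D_N$. If $|B^d|\phi\le\frac12$, it satisfies $\mathbf{(H')}$ with $h=C$. If $\Omega$ contains $N$ points at mutual distance at least $(1+\delta)\eps$, where $0<\delta\le1$, it satisfies $\mathbf{(H')}$ with $h=C+|\log(\delta^d\phi)|$.

$(c)$ Let $\eps=cN^{-1/d}$ with $c$ small, and let $N\ge3$. There is a law with $\HH_N(0)\le(2\log N+C)N$ under which no collision ever occurs. There is also a law satisfying $\mathbf{(H)}$ with $h=C$ for which $\E S(J)\ge N/\log N$ for $J=(0,\infty)$, although $\kappa(J)\sim N^{1/d}$.
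\end{lemma}

\begin{proof}
In $(a)$ and $(b)$ the one-particle spatial density is at most one. Inserting the particles one at a time, we see that the probability of $\mathcal D_N$ is at least $(1-|B^d|\phi)^N$. Also $1_\Omega(x)\mu(v)\le C\M(0,x,v)$. This proves $(a)$ and the first part of $(b)$.

For the second part of $(b)$, move each of the $N$ points inside $\Omega$ by less than $\delta\eps/2$, and permute the labels. This shows that the probability of $\mathcal D_N$ is at least $N!\,(c\delta^d\eps^d)^N\ge(c\delta^d\phi/e)^N$.

For $(c)$, choose points $p_i\in\Omega$ at mutual distance at least $2\eps$. Let all the $x_i$ and $v_i$ be independent, with $x_i$ and $v_i$ uniform in the open ball $B(p_i,\eps/2)$. Then $|x_i(t)-x_j(t)|>(1+t)\eps$ for all $t\ge0$, so there is no collision. The entropy per particle is at most $2\log N+C$.

Now mix this law, with weight $1/\log N$, with the law in $(b)$. By convexity of the relative entropy, the mixture satisfies $\mathbf{(H)}$ with $h=C$.
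\end{proof}

\end{document}
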